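\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Random sampling at the Nyquist rate]{Random sampling and reconstruction of concentrated signals at the Nyquist rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{94A20, 42C30, 46E22, 60G55}
\keywords{Random sampling; Nyquist rate; Reproducing kernel space; Set of uniqueness}

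\begin{abstract}
Existing results on random sampling recover signals concentrated on a domain $\Omega$ from about $\mu(\Omega)\ln\mu(\Omega)$ independent samples, where $\mu(\Omega)$ is the measure of $\Omega$. We prove that every sampling rate above the Nyquist rate is enough, in every dimension $d$, for bandlimited signals with an arbitrary compact spectrum, for Gaussian shift-invariant spaces and for Fock spaces. With high probability, a convex program recovers all $\varepsilon$-concentrated signals, with relative error $4\varepsilon$ in any $L^p$ norm, from i.i.d.\ samples in a thin neighbourhood of $\Omega$. We also determine the sensitivity to noise. On a cube of side $R$ the logarithm of the worst-case amplification has exact order $(\ln R)^{\kappa/d}$, where $\kappa=1$ for spectra with nonempty interior and $\kappa=2$ in the other two cases. If $\kappa<d$, uniformly bounded noise is amplified in the mean by a constant only. The starting point is an exact threshold in homogeneous reproducing kernel spaces with unique continuation: a Poisson or jittered set is almost surely a set of uniqueness if and only if its intensity is at least the Nyquist rate.
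\end{abstract}

\maketitle

\section{Introduction}

A basic question of sampling theory is how many samples per unit volume are needed to reconstruct a signal. For signals on $\R^d$ with spectrum in a bounded set $S$, Landau \cite{La} proved that stable sampling requires at least the Nyquist rate $\mu(S)$, the Lebesgue measure of $S$. Apart from the case of an interval in $\R$, density is far from being sufficient. Sampling sets near the Nyquist rate exist \cite{BV}, but their points are carefully selected. Bass and Gr\"ochenig \cite{BG04,BG10} proposed random sampling as a way around the lack of a density criterion in several variables. We show here that independent random positions work at every rate above the Nyquist rate.

Finitely many samples give information about a bounded region only. For a space of signals $V_p\subset L^p(\R^d)$ and a bounded set $\Omega$, one therefore works with the set of $\varepsilon$-concentrated signals
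\begin{equation}\label{conc}
V_{p,\Omega,\varepsilon}=\{f\in V_p:\ \|f\|_{p,\Omega^c}\le\varepsilon\|f\|_p\},
\end{equation}
where $\|\cdot\|_{p,E}$ is the norm of $L^p(E)$. For bandlimited signals and the cube $\Omega_R=[-R/2,R/2]^d$, Bass and Gr\"ochenig obtained sampling inequalities from $O(R^{2d})$ i.i.d.\ positions \cite{BG10}, and later from $O(R^d\ln R)$ positions \cite{BG13}. Many other spaces have been treated since; see \cite{FX,RS} and their references. Li, Sun and Xian \cite{LSX} reconstructed all signals in $V_{p,\Omega,\varepsilon}$ with relative error $O(\varepsilon)$ from $O(\mu(\Omega)\ln\mu(\Omega))$ random samples, for a large class of reproducing kernel spaces. In these results the sampling rate tends to infinity with the domain. This is forced by the methods, which need a sampling set without large holes.

At a fixed rate a random set does have large holes. Our main result says that reconstruction is possible nevertheless, and it gives the price of the holes. For bandlimited signals on a cube it reads as follows.

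\begin{thm}\label{intro.thm}
Let $S\subset\R^d$ be compact and let $\lambda>\mu(S)$. There are constants $C_1,C_2$ such that the following holds for all large $R$. Put $R'=R+C_1(\ln R)^{1/d}$, and let $\Gamma$ consist of $\lceil\lambda R'^d\rceil=(\lambda+o(1))R^d$ i.i.d.\ points uniformly distributed on $\Omega_{R'}$. Then, with probability at least $1-1/R$,
\begin{equation}\label{intro.eq}
\|f\|_p\le 2\|f\|_{p,\Omega_R^c}+\exp\big(C_2(\ln R)^{1/d}\big)\,\|f\|_{\ell^p(\Gamma)}
\end{equation}
for all $1\le p\le\infty$ and all continuous $f\in L^p(\R^d)$ with $\operatorname{supp}\widehat f\subset S$.
\end{thm}

This is the case $\Omega=\Omega_R$, $\tau=1/R$ of Theorem \ref{main.thm}. By Theorem \ref{sharp.thm}, neither the threshold $\mu(S)$ nor the order $(\ln R)^{1/d}$ can be improved. The large factor in \eqref{intro.eq} multiplies only the noise in a reconstruction, and it is $R^{o(1)}$ when $d\ge2$.

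Behind Theorem \ref{intro.thm} lies the question of when a stationary random set is a set of uniqueness. In one variable this can be studied through canonical products. See \cite{SU,CL,Bu} for the Paley--Wiener space of an interval, \cite{CLP,HY} for the Fock space and \cite{Bo} for Bergman spaces. The determinantal process attached to a reproducing kernel is also known to be a set of uniqueness \cite{Gh,BQS}. As far as we know, the threshold for Poisson or jittered sampling had not been determined in several variables or for general spectra.

We prove the following. (i) In a homogeneous reproducing kernel space with unique continuation, an ergodic and diffuse random set is a set of uniqueness exactly when its intensity is at least the Nyquist rate. The critical intensity is included. (ii) For bandlimited signals, Gaussian shift-invariant spaces and Fock spaces, i.i.d.\ samples at any rate above the Nyquist rate determine all $\varepsilon$-concentrated signals up to a relative error $4\varepsilon$. (iii) We find the order of the logarithm of the stability constant, from rates just above the Nyquist rate up to the logarithmic rate of \cite{BG13,LSX}. (iv) For bandlimited signals in dimension $d\ge2$, the normalized stability constant from $\ell^q$ to $L^p$, $p<q$, does not grow with the domain. (v) The sampling inequalities also hold for multivariate trigonometric polynomials.

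The proof has two steps. The first gives (i) by counting dimensions per unit volume. It uses the mass transport principle \cite{BLPS} and is modelled on von Neumann dimension arguments for lattices \cite{Be}. It also resembles the use of the area theorem in coding theory \cite{KK}. By the law of large numbers, (i) implies that the samples in a ball of radius $r$ control all but a small fraction of the local degrees of freedom, except with probability $e^{-cr^d}$. The second step passes from almost all degrees of freedom to every signal. If one signal $f$ is very small on the samples, then so are its products with all functions of small bandwidth localized in the ball. These products occupy a fixed fraction of the degrees of freedom of a slightly larger space, which is a contradiction. Counting the multiples of one function is a familiar device in the polynomial method, see for instance \cite{NW}. We need a version of it with exponential norm estimates.

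Section \ref{prelim.sec} introduces the spaces and the random sets. Section \ref{unique.sec} treats uniqueness, and Section \ref{random.sec} treats stability and reconstruction. All proofs are given in Section \ref{proofs.sec}.

\section{Preliminaries on reproducing kernel spaces and random sampling sets}\label{prelim.sec}

We write $B(x,r)$ for a closed ball, $Q_k=k+[0,1]^d$ for $k\in\Z^d$, and $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. On $\R^d$ the measure $\mu$ is the Lebesgue measure. A maximum over the empty set is zero.

\subsection{Homogeneous spaces and stationary sampling sets}

Let $X$ be a locally compact separable metric space, and let $\mu$ be a nonatomic Radon measure on $X$ with full support.

\begin{assump}\label{hom.assump}
A unimodular, locally compact, second countable group $G$ acts continuously on $X$ and preserves $\mu$. For some Borel function $w\ge0$ and some Haar measure $dg$,
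\begin{equation}\label{w.eq}
\int_Xw\,d\mu=1\quad\text{and}\quad\int_Gw(gx)\,dg=1\ \text{ for all }x\in X.
\end{equation}
The space $H\ne\{0\}$ is a closed subspace of $L^2(X,\mu)$ with a continuous reproducing kernel $K$. For each $g\in G$ there is a continuous function $\chi_g$ of modulus one such that $f\mapsto\chi_g\cdot(f\circ g^{-1})$ maps $H$ onto $H$. The \emph{Nyquist rate}
\[
D(H)=\int_XK(x,x)w(x)\,d\mu(x)
\]
is finite.
\end{assump}

We say that $H$ has \emph{unique continuation} if no nonzero $f\in H$ vanishes on a set of positive measure. This holds for spaces of real analytic functions on a connected open subset of $\R^d$, when $\mu$ is absolutely continuous.

The main example is $X=\R^d$ and $G=\ell\Z^d$, with $w$ the normalized indicator of $[0,\ell)^d$. Then $D(H)$ is the mean value of the periodic function $K(x,x)$. For the Paley--Wiener space $PW_S=\{f\in L^2:\widehat f=0\text{ a.e.\ off }S\}$ it equals $\mu(S)$. Another example is a weighted Bergman space on the unit ball of $\C^n$, where $G$ is the automorphism group, $\mu$ is the invariant measure, and the weight is absorbed into the functions.

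A random locally finite set $\Lambda\subset X$ is \emph{ergodic with intensity} $\lambda\in(0,\infty)$ if its law is invariant and ergodic under $G$, and $\E\,\#(\Lambda\cap A)=\lambda\mu(A)$ for all Borel sets $A$. We call $\Lambda$ \emph{diffuse} if for every jointly measurable family of $\mu$-null sets $Z(\omega)\subset X$, indexed by the locally finite sets $\omega$, almost surely
\begin{equation}\label{diffuse.eq}
\gamma\notin Z(\Lambda\setminus\{\gamma\})\quad\text{for all }\gamma\in\Lambda .
\end{equation}

The Poisson process with intensity measure $\lambda\mu$ is diffuse. Indeed, by the Mecke formula \cite[Chapter 4]{LP}, the expected number of points violating \eqref{diffuse.eq} is $\lambda\,\E\mu(Z(\Lambda))=0$. It is ergodic whenever each compact set is disjoint from one of its translates, as in the examples above. By Fubini's theorem, a locally finite set of independent points with absolutely continuous laws is diffuse too. This covers jittered sampling, in which a fixed number of independent uniform points is drawn in each cell of $\ell\Z^d$.

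\subsection{Three spaces of signals}\label{spaces.sec}

In the quantitative results, $V$ is one of the following spaces of bounded continuous functions on $\R^d$. Each comes with a Nyquist rate $D$ and an exponent $\kappa$.
\begin{itemize}
\item[(B)] \emph{Bandlimited signals.} Here $S\subset\R^d$ is a nonempty compact set, $V$ consists of the bounded continuous $f$ with $\operatorname{supp}\widehat f\subset S$, $D=\mu(S)$ and $\kappa=1$.
\item[(SI)] \emph{Gaussian shift-invariant spaces.} Here $a>0$, $V=\{\sum_{k\in\Z^d}c_ke^{-a|x-k|^2}:c\in\ell^\infty\}$, $D=1$ and $\kappa=2$.
\item[(F)] \emph{Fock spaces.} Here $\R^d=\C^n$, $V$ consists of the bounded functions $\Phi(z)e^{-\pi|z|^2/2}$ with $\Phi$ entire, $D=1$ and $\kappa=2$.
\end{itemize}
We put $V_p=V\cap L^p$. The space (SI) with $d=a=1$ is the unperturbed form of the space used in the simulations of \cite{LSX}. In all three cases, if $f\in V$ and $k\in\Z^d$, then $|f(\cdot+k)|$ is the modulus of an element of $V$. Define the maximal function
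\[
f^*(x)=\sup_{y\in\R^d}|f(y)|(1+|x-y|)^{-d-1}.
\]

\begin{prop}\label{max.prop}
There is a constant $C_*$ such that $\|(f^*(k))_{k\in\Z^d}\|_{\ell^p}\le C_*\|f\|_p$ for all $1\le p\le\infty$ and $f\in V_p$.
\end{prop}

The next proposition is the main analytic tool. From one signal that is not too small near the origin, it produces $r^d$ orthogonal functions which are localized at scale $r$ and are small wherever the signal is small. The two propositions are proved in Sections \ref{max.pf} and \ref{mult.pf}.

\begin{prop}\label{mult.prop}
Let $\lambda>D$. There are a constant $M_1\ge1$ and a space $H$ as in Assumption \ref{hom.assump}, with $X=\R^d$, $G=\ell\Z^d$ for some $\ell>0$, unique continuation and $D(H)\le\lambda$, such that the following holds. If $r$ is a positive integer and $f\in V$ satisfies
\[
f^*(0)=1\quad\text{and}\quad\max_{Q_0}|f|\ge e^{-r^\kappa},
\]
then $H$ has a subspace $\mathcal F$ with $r^d\le\dim\mathcal F<\infty$ whose unit vectors $h$ all satisfy
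\begin{equation}\label{mult.eq}
|h|\le e^{M_1r^\kappa}|f|\ \text{ on }\R^d\quad\text{and}\quad\|h\|_{2,B(0,M_1r)^c}\le\tfrac12 .
\end{equation}
\end{prop}

\section{Random sets of uniqueness}\label{unique.sec}

A set is a \emph{set of uniqueness} for $H$ if no nonzero element of $H$ vanishes on it. For diffuse random sets this property depends on the intensity alone; see Section \ref{unique.pf} for the proof.

\begin{thm}\label{unique.thm}
Let $H$ satisfy Assumption \ref{hom.assump} and have unique continuation. Let $\Lambda$ be diffuse and ergodic with intensity $\lambda$.
\begin{itemize}
\item[(i)] If $\lambda\ge D(H)$, then almost surely $\Lambda$ is a set of uniqueness for $H$.
\item[(ii)] If $\lambda<D(H)$, then almost surely $\Lambda$ is not a set of uniqueness for $H$, and for each $\gamma\in\Lambda$ some $f\in H$ vanishes on $\Lambda\setminus\{\gamma\}$ but not at $\gamma$.
\end{itemize}
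\end{thm}

For Paley--Wiener spaces the threshold persists even for unbounded spectra, where the signals need not be analytic.

\begin{cor}\label{pw.cor}
Let $\Lambda\subset\R^d$ be diffuse and ergodic with intensity $\lambda$, for $G=\R^d$ or $G=\ell\Z^d$.
\begin{itemize}
\item[(i)] Let $S\subset\R^d$ be measurable with $0<\mu(S)<\infty$. The system $\{e^{2\pi i\gamma\cdot\xi}\}_{\gamma\in\Lambda}$ is almost surely complete in $L^2(S)$ if $\lambda\ge\mu(S)$, and almost surely incomplete if $\lambda<\mu(S)$.
\item[(ii)] Almost surely, $\Lambda$ is a set of uniqueness for all the spaces {\rm(B)} with $\mu(S)<\lambda$ at once.
\end{itemize}
\end{cor}

Specially constructed sets with universal uniqueness properties appear in \cite{OU,BFLT}.

\begin{rem}\label{spline.rem}
Unique continuation cannot be omitted from Theorem \ref{unique.thm}. A Poisson process of any intensity has arbitrarily large holes, so it is not a set of uniqueness for a spline space. For the same reason, the logarithm cannot be removed from the sample size for the whole class of spaces in \cite{LSX}.
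\end{rem}

\section{Sampling and reconstruction of concentrated signals from independent positions}\label{random.sec}

Throughout this section $V$, $D$ and $\kappa$ are as in Section \ref{spaces.sec}. We begin with a local estimate, proved in Section \ref{local.pf}. Its failure probability has the same form as the probability that a ball of radius $r$ contains no sample.

\begin{thm}\label{local.thm}
Let $\Lambda$ be a Poisson process on $\R^d$ with intensity $\lambda>D$. There are positive constants $M,c_0,r_0$ with the following property. For every $k\in\Z^d$ and every integer $r\ge r_0$ there is an event of probability at least $1-e^{-c_0r^d}$, determined by $\Lambda\cap B(k,Mr)$, on which
\begin{equation}\label{local.eq}
\max_{Q_k}|f|\le e^{Mr^\kappa}\max_{\Lambda\cap B(k,Mr)}|f|+e^{-r^\kappa}f^*(k)\quad\text{for all }f\in V.
\end{equation}
\end{thm}

Our main theorem follows by summing \eqref{local.eq} over $k$; see Section \ref{main.pf}. It needs no regularity of the domain.

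\begin{thm}\label{main.thm}
For each $\lambda_0>D$ there is a constant $C=C(V,\lambda_0)$ such that the following holds. Let $0<\tau\le1/2$, and let $\Omega\neq\emptyset$ and $\Omega'$ be bounded measurable sets. Suppose that $r$ and $\lambda$ satisfy
\begin{equation}\label{hyp.eq}
\{x:\operatorname{dist}(x,\Omega)\le r\}\subset\Omega',\qquad\lambda\ge\lambda_0,\qquad r\ge C,\qquad\lambda r^d\ge C\ln\frac{\mu(\Omega')}{\tau}.
\end{equation}
Let $\Gamma$ consist of $N=\lambda\mu(\Omega')$ i.i.d.\ points uniformly distributed on $\Omega'$.
\begin{itemize}
\item[(i)] With probability at least $1-\tau$, for all $1\le p\le\infty$ and $f\in V_p$,
\begin{equation}\label{main.eq}
\|f\|_p\le2\|f\|_{p,\Omega^c}+e^{Cr^\kappa}\lambda^{-1/p}\|f\|_{\ell^p(\Gamma)}.
\end{equation}
\item[(ii)] Let $\kappa<d$ and $1\le p<q\le\infty$. There is a constant $C'=C'(V,\lambda_0,p,q)$ such that, with probability at least $1-2\tau$, for all $f\in V_p$,
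\begin{equation}\label{mainq.eq}
\|f\|_p\le2\|f\|_{p,\Omega^c}+C'\tau^{1/q-1/p}\,\mu(\Omega')^{1/p}N^{-1/q}\|f\|_{\ell^q(\Gamma)}.
\end{equation}
\end{itemize}
\end{thm}

When $\lambda$ is of order $\ln(\mu(\Omega')/\tau)$, we may take $r$ constant. This is the regime of \cite{BG13,LSX}. When $\lambda$ is fixed and $\Omega$ is a large cube or ball, we may take $\mu(\Omega')=(1+o(1))\mu(\Omega)$, so $N$ is as close to $D\mu(\Omega)$ as we wish, relative to $\mu(\Omega)$. Part (ii) reflects the fact that large holes are rare. A similar gain from unequal exponents is known for Sobolev spaces \cite{KS}.

Although the set \eqref{conc} is not convex, both inequalities hold on a linear space. They therefore lead to a convex reconstruction program, which does not use the value of $\varepsilon$.

\begin{cor}\label{rec.cor}
Write \eqref{main.eq} (with $q=p$) or \eqref{mainq.eq} as $\|f\|_p\le2\|f\|_{p,\Omega^c}+A\|f\|_{\ell^q(\Gamma)}$, and suppose that it holds on $V_p$. Let $f\in V_{p,\Omega,\varepsilon}$, and let the data $y$ satisfy $\|f-y\|_{\ell^q(\Gamma)}\le\sigma$. Then the program
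\[
\text{minimize }\|g\|_{p,\Omega^c}\quad\text{over all }g\in V_p\text{ with }\|g-y\|_{\ell^q(\Gamma)}\le\sigma
\]
has a solution, and every solution satisfies
\[
\|g-f\|_p\le4\varepsilon\|f\|_p+2A\sigma .
\]
\end{cor}

For example, take bandlimited signals in dimension $d\ge2$, with $p=2$ and $q=\infty$. Errors of size at most $\sigma$ in each sample then add at most $2C'\tau^{-1/2}\sigma$ to the root mean square error $\mu(\Omega')^{-1/2}\|g-f\|_2$, however large the domain is.

If samples are available only inside $\Omega$, as in \cite{BG13,LSX}, we obtain the following.

\begin{cor}\label{inside.cor}
Assume \eqref{hyp.eq}, and let $\Gamma$ consist of $N=\lambda\mu(\Omega)\ge1$ i.i.d.\ points uniformly distributed on $\Omega$. With probability at least $1-\tau-e^{-N/C}$, for all $1\le p\le\infty$ and $f\in V_p$,
\[
\|f\|_p\le e^{Cr^\kappa}\big(6\|f\|_{p,\Omega^c}+\lambda^{-1/p}\|f\|_{\ell^p(\Gamma)}\big).
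\]
\end{cor}

The method also applies on the torus. Let $\mathcal T_n$ be the span of the functions $e^{2\pi ij\cdot x}$, $j\in nS\cap\Z^d$. If the boundary of $S$ has measure zero, then $\dim\mathcal T_n=(\mu(S)+o(1))n^d$. The condition number estimates in \cite{BG04,GPR} need a logarithmic factor more samples than this.

\begin{cor}\label{trig.cor}
Let $S\subset\R^d$ be compact and $\lambda_0>\mu(S)$. Let $\Gamma$ consist of $N\ge\lambda_0n^d$ i.i.d.\ uniform points in $[0,1]^d$, where $n$ is large. With probability at least $1-1/n$,
\[
\|P\|_{p,[0,1]^d}\le\exp\big(C(\ln n)^{1/d}\big)N^{-1/p}\|P\|_{\ell^p(\Gamma)}\quad\text{for all }P\in\mathcal T_n,\ 1\le p\le\infty .
\]
If $d\ge2$, $1\le p<q\le\infty$ and $0<\tau<1$, then with probability at least $1-\tau-1/n$,
\[
\|P\|_{p,[0,1]^d}\le C'\tau^{1/q-1/p}N^{-1/q}\|P\|_{\ell^q(\Gamma)}\quad\text{for all }P\in\mathcal T_n .
\]
The constants $C$ and $C'$ do not depend on $n$, $N$ or $\tau$.
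\end{cor}

The next theorem shows that the rate and the stability constant in Theorem \ref{main.thm} are optimal. Part (i) is Landau's argument \cite{La}, included for completeness.

\begin{thm}\label{sharp.thm}
\begin{itemize}
\item[(i)] Let $0<\lambda<D$ and $0<\varepsilon<1$. If $R$ is large, then for every set of at most $\lambda R^d$ points some nonzero $f\in V_{2,\Omega_R,\varepsilon}$ vanishes on that set.
\item[(ii)] In case {\rm(B)}, assume that $S$ has nonempty interior. Let $\Omega_R\subset\Omega'\subset\Omega_{2R}$, and let $\Gamma$ consist of $\lambda\mu(\Omega')$ i.i.d.\ uniform points in $\Omega'$, where $\lambda=\lambda(R)\ge\lambda_0>0$. Suppose that $r:=(\lambda^{-1}\ln R)^{1/d}\to\infty$ as $R\to\infty$. Then, with probability tending to one, there is a nonzero $f\in V_1$ such that
\[
\|f\|_{p,\Omega_R^c}+\lambda^{-1/p}\|f\|_{\ell^p(\Gamma)}\le e^{-cr^\kappa}\|f\|_p\quad\text{for all }1\le p\le\infty,
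\]
where $c=c(V)>0$.
\end{itemize}
\end{thm}

In (ii), noise of relative size $e^{-cr^\kappa}$ makes the concentrated signals $f$ and $-f$ indistinguishable. Thus no reconstruction method avoids the factor in \eqref{main.eq}, except for the value of $C$.

\begin{rem}
The proofs of Theorems \ref{local.thm} and \ref{main.thm} use only the translation property of $V$ and Propositions \ref{max.prop} and \ref{mult.prop}. They apply to any space with these properties. One step uses weak compactness, so the dependence of the constants on $\lambda_0-D$ is not explicit. We make no quantitative claim at the critical rate itself.
\end{rem}

\section{Proofs}\label{proofs.sec}

In the proofs, $c$ and $C$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on $V$ and on the rate fixed in the statement.

\subsection{Proof of Proposition \ref{max.prop}}\label{max.pf}

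In all three cases,
\begin{equation}\label{repro.eq}
|f(y)|\le C\int_{\R^d}|f(x)|(1+|x-y|)^{-d-1}dx,\qquad f\in V.
\end{equation}
In case (B) we have $f=f*\psi$, where $\widehat\psi\in C_c^\infty$ equals one near $S$. In case (SI) let $\phi=e^{-a|x|^2}$. The function $\tilde\phi$ with Fourier transform $\widehat\phi/\sum_{j\in\Z^d}|\widehat\phi(\cdot+j)|^2$ is a Schwartz function, and its integer shifts are biorthogonal to those of $\phi$. Hence the coefficients of $f$ are
\begin{equation}\label{coef.eq}
c_k=\langle f,\tilde\phi(\cdot-k)\rangle,
\end{equation}
which gives \eqref{repro.eq}. In case (F) the reproducing formula gives $|f(y)|\le\int|f(x)|e^{-\pi|x-y|^2/2}dx$.

Since $(1+|x-y|)(1+|y-k|)\ge1+|x-k|$, it follows from \eqref{repro.eq} that
\begin{equation}\label{maxint.eq}
f^*(k)\le C\int_{\R^d}|f(x)|(1+|x-k|)^{-d-1}dx .
\end{equation}
The kernel here has bounded integrals in $x$ and bounded sums in $k$. The Schur test completes the proof. \qed

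\subsection{Proof of Proposition \ref{mult.prop}}\label{mult.pf}

We use a standard estimate for products.

\begin{lem}\label{prod.lem}
Let $A,R>0$, and let $\Phi_1,\Phi_2$ be entire functions on $\C^m$ with $\max_{|z|\le R}|\Phi_i|\ge e^{-A}$ and $\max_{|z|\le3R}|\Phi_i|\le e^A$. Then $\max_{|z|\le R}|\Phi_1\Phi_2|\ge\exp(-4^{m+1}A)$.
\end{lem}

\begin{proof}
The function $v_i=A-\ln|\Phi_i|$ is superharmonic, it is nonnegative on $B(0,3R)$, and $v_i(z_i)\le2A$ for some $z_i\in B(0,R)$. So its mean over $B(z_i,2R)$ is at most $2A$. Since $B(0,R)\subset B(z_i,2R)\subset B(0,3R)$, its mean over $B(0,R)$ is at most $4^m\cdot2A$. Therefore $v_1+v_2\le4^{m+1}A$ at some point of $B(0,R)$.
\end{proof}

Let $f$ and $r$ be as in the proposition, so that $|f(x)|\le(1+|x|)^{d+1}$. In each case we define a space $H$ of real analytic functions, independent of $f$ and $r$. We also define a normed space $W_r$ of functions, of finite dimension at least $r^d$, with $fW_r\subset H$. We then check that the unit vectors $u\in W_r$ have the following properties, with constants independent of $f$, $r$ and $u$:
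\begin{itemize}
\item[(a)] $\|u\|_\infty\le e^{Cr^\kappa}$;
\item[(b)] $\|fu\|_2\ge e^{-Cr^\kappa}$;
\item[(c)] for every $A>0$ there is $L>0$ with $\|(1+|x|)^{d+1}u\|_{2,B(0,Lr)^c}\le e^{-Ar^\kappa}$.
\end{itemize}
This is enough. By (b), the space $\mathcal F=fW_r$ has the same dimension as $W_r$, and its unit vectors have the form $h=fu/\|fu\|_2$. By (a) and (b), $|h|\le e^{2Cr^\kappa}|f|$. By (b), and (c) with $A=C+1$, we have $\|h\|_{2,B(0,Lr)^c}\le e^{-1}$. So \eqref{mult.eq} holds with $M_1=\max(1,2C,L)$.

\smallskip
\emph{Case} (B). Since $S$ is compact, there is $\beta>0$ such that $S'=S+[-\beta,\beta]^d$ has measure at most $\lambda$. Put $H=PW_{S'}$. Choose a Schwartz function $\varphi$ with spectrum in $[-\beta/2,\beta/2]^d$, such that $|\varphi|\le1$ on $\R^d$ and $|\varphi|\ge1/2$ on $[0,2/\beta]^d$. A sufficiently wide dilate of a function whose Fourier transform is a smooth compactly supported probability density will do. Let $W_r$ consist of the functions
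\[
u(x)=\varphi(x/r)^rP(x),\qquad P(x)=\sum_{j\in\{0,\dots,r\}^d}b_je^{\pi i\beta j\cdot x/r},
\]
with norm $\|P\|_\infty$. Each $u$ is a Schwartz function with spectrum in $[-\beta,\beta]^d$, so $fu\in H$.

Let $\|P\|_\infty=1$. Then $|u|\le1$, which gives (a). The function $|P|$ attains its maximum in the period cube $[0,2r/\beta]^d$, and $|u|\ge2^{-r}$ at that point. The function $\psi$ of Section \ref{max.pf} satisfies $|\psi(x+iy)|\le C(1+|x|)^{-2d-2}e^{C|y|}$. From $f=f*\psi$ and the analogous formula for $u$, we get
\[
|f(z)|\le C(1+|z|)^{d+1}e^{C|\im z|},\qquad|u(z)|\le Ce^{C|\im z|},\qquad z\in\C^d .
\]
Apply Lemma \ref{prod.lem} with $R=\sqrt d\max(1,2/\beta)\,r$ and $A=Cr$. It gives a point $z$ with $|z|\le R$ and $|f(z)u(z)|\ge e^{-Cr}$. Since $|h(z)|\le Ce^{C|\im z|}\|h\|_2$ for $h\in H$, property (b) follows.

If $L$ is large, then $|\varphi(t)|\le|t|^{-2d-3}$ for $|t|\ge L$. The square of the norm in (c) is then at most
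\[
r^d(2r)^{2d+2}\int_{|t|\ge L}|t|^{2d+2-(4d+6)r}dt\le Cr^{3d+2}L^{-2r}\le(C/L)^{2r},
\]
which proves (c).

\smallskip
\emph{Case} (SI). Choose $\beta>0$ such that $t=1+\beta$ satisfies $t^d\le\lambda$. Let $H$ be the closed span in $L^2$ of the Riesz sequence $e^{-at|x-m/t|^2}$, $m\in\Z^d$. It has an orthonormal basis consisting of the $t^{-1}\Z^d$-shifts of one Schwartz function, so $D(H)=t^d$. Let $W_r$ consist of the functions
\[
u(x)=\sum_{j\in\{0,\dots,r\}^d}b_je^{-a\beta|x-j/\beta|^2},
\]
with norm $\max_j|b_j|$. The identity
\[
e^{-a|x-k|^2}e^{-a\beta|x-j/\beta|^2}=e^{-(a\beta/t)|k-j/\beta|^2}\,e^{-at|x-(k+j)/t|^2}
\]
shows that $fu\in H$.

Let $\max_j|b_j|=1$. Then $|u|\le C$ on $\R^d$, and $|u(x)|\le Ce^{-a\beta|x|^2/8}$ for $|x|\ge2\sqrt d\,r/\beta$. This gives (a) and (c). The analogue of \eqref{coef.eq} for $u$ shows that $\|u\|_\infty\ge c$. By the decay just noted, $|u|\ge c$ at some point of $B(0,Cr)$. By \eqref{coef.eq}, the coefficients of $f$ satisfy $|c_k|\le C(1+|k|)^{d+1}$. Hence, for $z\in\C^d$ and $h\in H$,
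\[
|f(z)|\le C(1+|z|)^{d+1}e^{C|\im z|^2},\qquad|u(z)|\le Ce^{C|\im z|^2},\qquad|h(z)|\le Ce^{C|\im z|^2}\|h\|_2 .
\]
Now (b) follows from Lemma \ref{prod.lem} as before, with $R$ a multiple of $r$ and $A$ a multiple of $r^2$.

\smallskip
\emph{Case} (F). Choose $\beta>0$ with $(1+\beta)^n\le\lambda$. Let $H$ consist of the functions $\Psi(z)e^{-\pi(1+\beta)|z|^2/2}$ in $L^2$ with $\Psi$ entire. It is invariant under the Weyl translations, and $K(z,z)=(1+\beta)^n$. Let $W_r$ consist of the functions $u=Pe^{-\pi\beta|z|^2/2}$, where $P$ is a holomorphic polynomial of degree at most $r^2$ in each variable, with norm $\max_{|z|\le r}|P|$. Then $\dim W_r\ge r^{2n}=r^d$ and $fW_r\subset H$.

For a unit vector $u$, the maximum principle on complex lines through the origin gives $|P(z)|\le\max(1,|z|/r)^{nr^2}$. Hence $|u(z)|\le\exp(Cr^2-\pi\beta|z|^2/4)$, which gives (a) and (c). Apply Lemma \ref{prod.lem} to the entire functions $fe^{\pi|z|^2/2}$ and $P$, with $R=\sqrt d\,r$ and $A=Cr^2$. It gives a point $z$ with $|z|\le R$ and $|f(z)u(z)|\ge e^{-Cr^2}$. Since $\|h\|_\infty\le(1+\beta)^{n/2}\|h\|_2$ on $H$, property (b) follows. \qed

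\subsection{Proof of Theorem \ref{unique.thm} and Corollary \ref{pw.cor}}\label{unique.pf}

We first derive an identity that needs neither unique continuation nor \eqref{diffuse.eq}. Put $k_x=K(\cdot,x)$. For a locally finite set $\omega$, let $H_\omega$ be the space of all $f\in H$ vanishing on $\omega$, and let $P_\omega$ be the orthogonal projection onto $H_\omega$.

Let $T_\Lambda f=(f(\gamma))_{\gamma\in\Lambda}$, defined for those $f\in H$ whose samples lie in $\ell^2(\Lambda)$. This operator is closed, and its kernel is $H_\Lambda$. It is almost surely densely defined, because $H$ is separable and $\E\sum_{\gamma}|f(\gamma)|^2=\lambda\|f\|_2^2$ for each $f\in H$. Let $T_\Lambda=U_\Lambda|T_\Lambda|$ be its polar decomposition. Then
\[
U_\Lambda^*U_\Lambda=I-P_\Lambda\quad\text{and}\quad U_\Lambda U_\Lambda^*=\Pi_\Lambda,
\]
where $\Pi_\Lambda$ is the orthogonal projection onto the closure of the range of $T_\Lambda$. With $\delta_\gamma$ the unit vectors of $\ell^2(\Lambda)$, put
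\[
m(x,\gamma,\Lambda)=|\langle U_\Lambda k_x,\delta_\gamma\rangle|^2=|(U_\Lambda^*\delta_\gamma)(x)|^2 .
\]
Then
\begin{equation}\label{marg.eq}
\sum_{\gamma\in\Lambda}m(x,\gamma,\Lambda)=K(x,x)-\|P_\Lambda k_x\|^2,\qquad\int_Xm(x,\gamma,\Lambda)\,d\mu(x)=\|\Pi_\Lambda\delta_\gamma\|^2 .
\end{equation}

These objects are measurable. The graph of $T_\Lambda$ is the orthogonal complement of the vectors $(k_\gamma,-\delta_\gamma)$. After a measurable enumeration of $\Lambda$, the Gram--Schmidt process shows that the projection onto the graph is measurable, as is $P_\Lambda$. One block of that projection is $B=T_\Lambda(I+T_\Lambda^*T_\Lambda)^{-1}$, and $U_\Lambda$ is the strong limit of $B(B^*B+1/j)^{-1/2}$ as $j\to\infty$.

For $g\in G$, the unitary map $f\mapsto\chi_g\cdot(f\circ g^{-1})$ of $H$ and the unitary map from $\ell^2(\Lambda)$ to $\ell^2(g\Lambda)$ given by the same formula intertwine $T_\Lambda$ and $T_{g\Lambda}$. By uniqueness of the polar decomposition, $m(gx,g\gamma,g\Lambda)=m(x,\gamma,\Lambda)$. The invariance of $\mu$ and of the law of $\Lambda$ now gives
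\[
\E\int_X\sum_{\gamma\in\Lambda}w(x)w(g\gamma)\,m(x,\gamma,\Lambda)\,d\mu(x)=\E\int_X\sum_{\gamma\in\Lambda}w(g^{-1}x)w(\gamma)\,m(x,\gamma,\Lambda)\,d\mu(x).
\]
Integrate over $G$, and use \eqref{w.eq}, unimodularity and \eqref{marg.eq}. We obtain
\begin{equation}\label{rank.eq}
D(H)-\E\int_X\|P_\Lambda k_x\|^2w(x)\,d\mu(x)=\E\sum_{\gamma\in\Lambda}w(\gamma)\|\Pi_\Lambda\delta_\gamma\|^2=:\rk(H).
\end{equation}
Since $\E\sum_\gamma w(\gamma)=\lambda$, we have $\rk(H)\le\min(\lambda,D(H))$. Moreover,
\begin{equation}\label{full.eq}
\rk(H)=D(H)\quad\text{if and only if}\quad H_\Lambda=\{0\}\text{ almost surely.}
\end{equation}
The ``if'' part is clear. Conversely, suppose that the expected integral in \eqref{rank.eq} vanishes. By invariance it still vanishes when $w(x)$ is replaced by $w(gx)$. Integration over $G$ gives $\E\int_X\|P_\Lambda k_x\|^2d\mu=0$. Since $|f(x)|\le\|f\|_2\|P_\Lambda k_x\|$ for $f\in H_\Lambda$, it follows that $H_\Lambda=\{0\}$ almost surely.

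We now prove the theorem. The event $\{H_\Lambda=\{0\}\}$ is invariant, so its probability is zero or one. If it is one, then $D(H)=\rk(H)\le\lambda$.

Suppose that it is zero, so that $\rk(H)<D(H)$ by \eqref{full.eq}. Put $Z(\omega)=\{x:P_\omega k_x=0\}$ if $H_\omega\ne\{0\}$, and $Z(\omega)=\emptyset$ otherwise. In the first case $Z(\omega)$ is the set of common zeros of $H_\omega$, which is $\mu$-null by unique continuation. Almost surely $H_{\Lambda\setminus\{\gamma\}}\supset H_\Lambda\ne\{0\}$ for all $\gamma\in\Lambda$. So \eqref{diffuse.eq} provides, for each $\gamma\in\Lambda$, a function in $H$ that vanishes on $\Lambda\setminus\{\gamma\}$ but not at $\gamma$. Thus every $\delta_\gamma$ lies in the range of $T_\Lambda$, and $\lambda=\rk(H)<D(H)$.

The two alternatives therefore correspond exactly to $\lambda\ge D(H)$ and $\lambda<D(H)$. This proves Theorem \ref{unique.thm}, and it shows that under its hypotheses
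\begin{equation}\label{min.eq}
\rk(H)=\min(\lambda,D(H)).
\end{equation}

To prove Corollary \ref{pw.cor}(i), put $S_j=S\cap B(0,j)$. The space $PW_{S_j}$ has unique continuation, and the range of its sampling operator is contained in that of $PW_S$. By \eqref{rank.eq} and \eqref{min.eq}, $\rk(PW_S)\ge\min(\lambda,\mu(S_j))$ for all large $j$. Hence $\rk(PW_S)=\min(\lambda,\mu(S))$. The exponential system is complete exactly when $\Lambda$ is a set of uniqueness for $PW_S$, so (i) follows from \eqref{full.eq} and ergodicity.

For (ii), note that almost surely $\Lambda$ is a set of uniqueness for every $PW_{S'}$ with $S'$ a finite union of rational cubes and $\mu(S')\le\lambda$. A compact set $S$ with $\mu(S)<\lambda$ lies in the interior of such an $S'$. Let $f$ be bounded, have spectrum in $S$ and vanish on $\Lambda$. Then $f\varphi\in PW_{S'}$ for a nonzero Schwartz function $\varphi$ with spectrum in a small ball about the origin. Hence $f\varphi=0$, and $f=0$ by analyticity. \qed

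\subsection{Proof of Theorem \ref{local.thm}}\label{local.pf}

By translation we may assume that $k=0$. Take $H$, $\ell$ and $M_1$ from Proposition \ref{mult.prop}. The function $K(x,x)$ is continuous and periodic; let $K_\infty$ be its maximum. For a finite set $\omega$ and $\eta>0$, define
\[
e_\eta(x,\omega)=\sup\{|h(x)|^2:\ h\in H,\ \|h\|_2\le1,\ |h|<\eta\text{ on }\omega\}\in[0,K_\infty].
\]
This function is measurable, because the supremum may be restricted to a countable dense subset of the unit ball. It does not increase when $\omega$ is enlarged. It is unchanged when $x$ and $\omega$ are translated by the same element of $\ell\Z^d$. Put $\delta=\frac15(4M_1)^{-d}$.

\smallskip
\emph{Step 1: one block.} By Theorem \ref{unique.thm}, $\Lambda$ is almost surely a set of uniqueness for $H$. For such $\Lambda$ and every $x$,
\[
e_{1/j}(x,\Lambda\cap B(x,j))\to0\quad\text{as }j\to\infty .
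\]
Otherwise a weak limit of nearly extremal functions would vanish on $\Lambda$ but not at $x$. By bounded convergence we can fix $j$ such that the $\ell\Z^d$-periodic function $x\mapsto\E\,e_{1/j}(x,\Lambda\cap B(x,j))$ has mean value at most $\delta$. Put $\eta=1/j$.

Fix a multiple $L$ of $\ell$ so large that the set of $x\in[0,L)^d$ with $B(x,j)\not\subset[0,L)^d$ has measure at most $\delta L^d/K_\infty$. For the blocks $I=Lm+[0,L)^d$, $m\in\Z^d$, the random variables
\[
Y_I=L^{-d}\int_Ie_\eta(x,\Lambda\cap I)\,dx
\]
are i.i.d., take values in $[0,K_\infty]$, and satisfy $\E Y_I\le2\delta$.

\smallskip
\emph{Step 2: many blocks.} Let $r\ge r_0:=\sqrt d\,L$, and consider the $n_r$ blocks that meet $B(0,M_1r)$. They lie in $B(0,2M_1r)$, so $cr^d\le n_rL^d\le(4M_1r)^d$. By Hoeffding's inequality, the event that the sum of the corresponding $Y_I$ is at most $3\delta n_r$ has probability at least
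\[
1-\exp(-2n_r\delta^2/K_\infty^2)\ge1-e^{-c_0r^d}.
\]
This is the event in the theorem. On it, with $\omega=\Lambda\cap B(0,2M_1r)$,
\begin{equation}\label{defect.eq}
\int_{B(0,M_1r)}e_\eta(x,\omega)\,dx\le3\delta n_rL^d\le\tfrac35r^d .
\end{equation}

\smallskip
\emph{Step 3: every signal.} Fix $M\ge2M_1$ with $(1+\sqrt d)^{d+1}e^{M_1-M}<\eta$. Suppose that \eqref{defect.eq} holds and that some $f\in V$ violates \eqref{local.eq}. Then $f\ne0$, and we may assume that $f^*(0)=1$. Since $\max_{Q_0}|f|\le(1+\sqrt d)^{d+1}$, we have
\[
\max_{Q_0}|f|>e^{-r^\kappa}\quad\text{and}\quad\max_\omega|f|\le(1+\sqrt d)^{d+1}e^{-Mr^\kappa}.
\]
Let $\mathcal F$ be the subspace given by Proposition \ref{mult.prop}, and let $(h_i)$ be an orthonormal basis of it. By the first inequality in \eqref{mult.eq}, every unit vector $h\in\mathcal F$ satisfies $|h|<\eta$ on $\omega$. Hence, for every $x$,
\[
\sum_i|h_i(x)|^2=\max_{h\in\mathcal F,\ \|h\|_2=1}|h(x)|^2\le e_\eta(x,\omega).
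\]
By the second inequality in \eqref{mult.eq}, the integral of the left side over $B(0,M_1r)$ is at least $\frac34\dim\mathcal F\ge\frac34r^d$. This contradicts \eqref{defect.eq}. \qed

\subsection{Proof of Theorem \ref{main.thm}}\label{main.pf}

Put $\lambda_1=(D+\lambda_0)/2$, and take $M,c_0,r_0$ from Theorem \ref{local.thm} for the intensity $\lambda_1$. Let $J=\lfloor\lambda/\lambda_0\rfloor\ge\lambda/(2\lambda_0)$. Let $\Lambda_1,\dots,\Lambda_J$ be independent Poisson processes of intensity $\lambda_1$. They are almost surely disjoint; let $\Lambda$ be their union. We first prove the estimates for $\Lambda'=\Lambda\cap\Omega'$ in place of $\Gamma$.

\smallskip
\emph{Step 1: a random radius at each site.} Fix an integer $s_0\ge r_0$ with $C_*e^{-s_0^\kappa}\le1/2$ and $e^{c_0s_0^d/4}\ge2$. Put $s_1=\lfloor(r-\sqrt d)/M\rfloor$. If the constant in \eqref{hyp.eq} is large, then $s_1\ge\max(s_0,r/(2M))$. Let $\mathcal K$ be the set of $k\in\Z^d$ with $Q_k\cap\Omega\ne\emptyset$. For $k\in\mathcal K$, both $Q_k$ and $B(k,Ms_1)$ lie in $\Omega'$. In particular $1\le\#\mathcal K\le\mu(\Omega')$.

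Call an integer $s\in[s_0,s_1]$ \emph{good for $k$} if the event of Theorem \ref{local.thm}, with centre $k$ and radius $s$, occurs for at least half of the processes $\Lambda_j$. By independence,
\begin{equation}\label{good.eq}
\PP\{s\text{ is not good for }k\}\le2^Je^{-c_0Js^d/2}\le e^{-c_0Js^d/4}.
\end{equation}
Let $\mathcal E$ be the event that $s_1$ is good for every $k\in\mathcal K$. If the constant in \eqref{hyp.eq} is large, then
\[
\PP(\mathcal E^c)\le\mu(\Omega')e^{-c\lambda r^d}\le\tau/2 .
\]
Let $s(k)$ be the smallest integer that is good for $k$, and put $s(k)=s_1$ if there is none. Define
\[
A_k=e^{Ms(k)^\kappa}(1+Ms(k))^{d+1}.
\]

\smallskip
\emph{Step 2: summation.} Assume that $\mathcal E$ occurs, and let $1\le p\le q\le\infty$ and $f\in V_p$. Put
\[
b_k=\Big(\sum_{\gamma\in\Lambda'}|f(\gamma)|^q(1+|\gamma-k|)^{-d-1}\Big)^{1/q},
\]
with $b_k=\|f\|_{\ell^\infty(\Lambda')}$ if $q=\infty$. Then $\|b\|_{\ell^q}\le C\|f\|_{\ell^q(\Lambda')}$. Fix $k\in\mathcal K$ and let $B_k=B(k,Ms(k))$. Inequality \eqref{local.eq} with radius $s(k)$ holds for at least $J/2$ of the disjoint sets $\Lambda_j$. One of these satisfies
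\[
\max_{\Lambda_j\cap B_k}|f|\le(2/J)^{1/q}\|f\|_{\ell^q(\Lambda\cap B_k)}\le C\lambda^{-1/q}(1+Ms(k))^{d+1}b_k .
\]
Therefore
\[
\max_{Q_k}|f|\le C\lambda^{-1/q}A_kb_k+e^{-s_0^\kappa}f^*(k).
\]
Take the $\ell^p$ norm over $k\in\mathcal K$, and define $t$ by $1/t=1/p-1/q$. H\"older's inequality and Proposition \ref{max.prop} give
\[
\|f\|_{p,\Omega}\le C\|A\|_{\ell^t(\mathcal K)}\lambda^{-1/q}\|f\|_{\ell^q(\Lambda')}+\tfrac12\|f\|_p .
\]
Since $\|f\|_p\le\|f\|_{p,\Omega}+\|f\|_{p,\Omega^c}$, we conclude that
\begin{equation}\label{master.eq}
\|f\|_p\le2\|f\|_{p,\Omega^c}+C\|A\|_{\ell^t(\mathcal K)}\lambda^{-1/q}\|f\|_{\ell^q(\Lambda')},
\end{equation}
with $C$ independent of $p$ and $q$.

If $q=p$, then $t=\infty$, and $A_k\le e^{Cr^\kappa}$ because $Ms(k)\le r$. So \eqref{main.eq} holds for $\Lambda'$ on $\mathcal E$.

If $q>p$ and $\kappa<d$, then $t<\infty$. By \eqref{good.eq}, $\PP\{s(k)=s\}\le e^{-c_0(s-1)^d/4}$ for $s>s_0$. Since $\kappa<d$, this gives $\E A_k^t\le C_t$ with $C_t=C_t(V,\lambda_0,t)$. By Markov's inequality, $\|A\|_{\ell^t(\mathcal K)}\le(C_t\mu(\Omega')/\tau)^{1/t}$ with probability at least $1-\tau$. Also $\mu(\Omega')^{1/t}\lambda^{-1/q}=\mu(\Omega')^{1/p}N^{-1/q}$. So \eqref{master.eq} gives \eqref{mainq.eq} for $\Lambda'$, with probability at least $1-3\tau/2$.

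\smallskip
\emph{Step 3: passage to $N$ points.} Take an infinite i.i.d.\ uniform sequence in $\Omega'$, and let $\Gamma$ consist of its first $N$ terms. Realize the sets $\Lambda_j\cap\Omega'$ as consecutive segments of this sequence, starting from its first term, with independent Poisson lengths. The total length is a Poisson variable with mean $J\lambda_1\mu(\Omega')\le(\lambda_1/\lambda_0)N$. By the Chernoff bound, $\Lambda'\subset\Gamma$ except with probability $e^{-cN}$. Since $\Omega'$ contains a ball of radius $r$, we have $N\ge c\lambda r^d$. So this probability is at most $\tau/2$ when the constant in \eqref{hyp.eq} is large. Enlarging $\Lambda'$ to $\Gamma$ preserves both inequalities. \qed

\subsection{Proof of Corollaries \ref{rec.cor}, \ref{inside.cor} and \ref{trig.cor}}

In Corollary \ref{rec.cor}, the signal $f$ is feasible. A minimizing sequence is bounded in $L^p$ by the assumed inequality, and hence in $L^\infty$ by Proposition \ref{max.prop}. A subsequence converges locally uniformly to an element of $V$. This follows from Montel's theorem in cases (B) and (F), and from \eqref{coef.eq} in case (SI). By Fatou's lemma the limit is a solution. Any solution $g$ satisfies $\|g\|_{p,\Omega^c}\le\|f\|_{p,\Omega^c}$. So $\|g-f\|_{p,\Omega^c}\le2\varepsilon\|f\|_p$ and $\|g-f\|_{\ell^q(\Gamma)}\le2\sigma$. It remains to apply the assumed inequality to $g-f$.

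For Corollary \ref{inside.cor}, take $\Lambda$ and $\mathcal E$ from Section \ref{main.pf}. By Markov's inequality, $\PP(\mathcal E\mid\Lambda\cap\Omega)\ge1/2$ with probability at least $1-\tau$. Fix such a configuration $\Lambda\cap\Omega$, and then fix $p$ and $f\in V_p$. The independent process $\Lambda\setminus\Omega$ has intensity at most $\lambda$. Therefore
\[
\lambda^{-1/p}\|f\|_{\ell^p(\Lambda\setminus\Omega)}\le4\|f\|_{p,\Omega^c}
\]
with probability at least $3/4$, by Markov's inequality if $p<\infty$ and almost surely if $p=\infty$. Some realization of $\Lambda\setminus\Omega$ satisfies both this inequality and $\mathcal E$. Applying \eqref{main.eq} to the resulting set $\Lambda'$ gives
\[
\|f\|_p\le(2+4e^{Cr^\kappa})\|f\|_{p,\Omega^c}+e^{Cr^\kappa}\lambda^{-1/p}\|f\|_{\ell^p(\Lambda\cap\Omega)}.
\]
This inequality no longer involves the outer points, so it holds for all $p$ and $f$. Finally, the coupling of Step 3, carried out in $\Omega$, gives $\Lambda\cap\Omega\subset\Gamma$ except with probability $e^{-cN}$.

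For Corollary \ref{trig.cor}, note that $f(x)=P(x/n)$ is an $n\Z^d$-periodic element of the space (B). Repeat Section \ref{main.pf} on the torus $\Omega=\Omega'=\R^d/n\Z^d$, with $\mathcal K=\Z^d/n\Z^d$, $\lambda=N/n^d$, failure probability $1/n$ and $r=C(\ln n)^{1/d}$. Two points need checking. First, $2r<n$ for large $n$, so each ball $B(k,Ms_1)$ embeds in the torus. The periodic extension of a Poisson process on the torus is then a Poisson process in that ball, and Theorem \ref{local.thm} applies. Second, Proposition \ref{max.prop} holds with both norms taken over one period, by periodizing the kernel in \eqref{maxint.eq}. We obtain \eqref{master.eq} without the term $\|f\|_{p,\Omega^c}$. For the second assertion we apply Markov's inequality at level $\tau$ as before, using $\kappa=1<d$. Rescaling gives both assertions. \qed

\subsection{Proof of Theorem \ref{sharp.thm}}

(i) The reproducing kernel $K$ of $V_2$ satisfies $|K(x,y)|\le\Theta(x-y)$ for some $\Theta\in L^2$, and its diagonal is periodic with mean $D$. Let $T$ be the compression to $V_2$ of multiplication by the indicator of $\Omega_R$. Then $0\le T\le I$, and
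\[
\tr T=(D+o(1))R^d,\qquad\tr(T-T^2)=\int_{\Omega_R}\int_{\Omega_R^c}|K(x,y)|^2dy\,dx=o(R^d).
\]
The eigenvalues of $T$ below $1-\varepsilon^2$ have sum at most $\varepsilon^{-2}\tr(T-T^2)$. Hence there are at least $(D-o(1))R^d$ eigenvalues in $[1-\varepsilon^2,1]$. Their eigenvectors span a linear space contained in $V_{2,\Omega_R,\varepsilon}$. For large $R$ its dimension exceeds $\lambda R^d$, which proves (i).

(ii) The cube $\Omega_R$ contains at least $c(R/r)^d\ge c\lambda_0R^d/\ln R$ disjoint balls $B(k,r/4)$ with $k\in\Z^d$. Each has measure $v\le r^d/2=(\ln R)/(2\lambda)$. For large $R$, each misses $\Gamma$ with probability
\[
(1-v/\mu(\Omega'))^{\lambda\mu(\Omega')}\ge R^{-2/3}.
\]
These events are pairwise negatively correlated, and the expected number that occur tends to infinity. By Chebyshev's inequality, one of the balls, say $B(k,r/4)$, misses $\Gamma$ with probability tending to one.

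Put $t=(d+1)\ln R=(d+1)\lambda r^d$. For large $R$, a given unit cube contains more than $t$ points of $\Gamma$ with probability at most $(e\lambda/t)^t\le R^{-d-1}$. So, with probability tending to one, every $Q_j$ contains at most $t$ points.

We claim that there is $f\in V$ with $|f(k)|=1$ and
\begin{equation}\label{peak.eq}
|f(x)|\le Ce^{-cr^\kappa}(1+|x-k|)^{-d-1}\quad\text{for }|x-k|\ge r/4,
\end{equation}
where $c$ and $C$ depend only on $V$. In cases (SI) and (F), take an element of $V$ whose modulus is a Gaussian centred at $k$. In case (B), choose a ball $B(\xi_0,\beta)\subset S$ and a Schwartz function $\varphi$ with spectrum in $B(0,\beta)$ and $\varphi(0)=1$. Choose $L\ge1$ such that $|\varphi(y)|\le e^{-1}|y|^{-d-1}$ for $|y|\ge L$. Put
\[
f(x)=e^{2\pi i\xi_0\cdot x}\varphi((x-k)/m)^m,\qquad m=\lfloor r/(4L)\rfloor .
\]
Then $f\in V$, and $|f(x)|\le e^{-m}m^{d+1}|x-k|^{-d-1}$ for $|x-k|\ge r/4$. This proves \eqref{peak.eq}.

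Both $\Gamma$ and $\Omega_R^c$ lie outside $B(k,r/4)$. By \eqref{peak.eq}, $f\in V_1$ and
\[
\|f\|_{p,\Omega_R^c}+\lambda^{-1/p}\|f\|_{\ell^p(\Gamma)}\le C\big(1+(t/\lambda)^{1/p}\big)e^{-cr^\kappa}\le Cr^de^{-cr^\kappa}.
\]
On the other hand, $\|f\|_p\ge f^*(k)/C_*\ge1/C_*$ by Proposition \ref{max.prop}. Since $r\to\infty$, the assertion follows after decreasing $c$. \qed

\end{document}
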